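\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Azumaya property of Weyl algebras]{The Azumaya property of Weyl algebras without fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
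Etingof showed that in a Frobenius exact symmetric tensor category, a symplectic object with finite symmetric algebra has an Azumaya Weyl algebra. His proof depends on the fiber functor theorems of Deligne and of Coulembier, Etingof and Ostrik. We give a short proof that uses neither. We show directly that the norm map from symmetric to divided powers is invertible, by applying two elementary inequalities to a minimal counterexample. The Azumaya property then follows from the invertibility of a triangular matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\cC$ be a symmetric tensor category, in the sense of \cite{EGNO}, over an algebraically closed field $\kk$ of characteristic $\ne2$. A {\it symplectic object} is an object $V\in\cC$ with a non-degenerate skew-symmetric form $B$. Its {\it Weyl algebra} $A(V)$ is generated by $V$ subject to $uv-vu=B(u,v)$. Formulas with elements stand for the corresponding morphisms, the factors being reordered by the symmetry. A nonzero algebra $A\in\cC$ is {\it Azumaya} if the two-sided action $A\otimes A^{\rm op}\to\uEnd(A)$ is an isomorphism. Our goal is a simpler proof of the main theorem of \cite{E1}.

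\begin{theorem}[{\cite[Corollary~3.4]{E1}}]\label{main}
If $\operatorname{char}\kk>0$, assume that $\cC$ is Frobenius exact.

(i) If $V$ is symplectic and $SV$ has finite length, then $A(V)$ is simple and Azumaya.

(ii) Let $W\in\cC$ be any object with $SW$ of finite length, and give $W\oplus W^*$ the form $B((w,f),(u,g))=f(u)-g(w)$. Then the action by multiplications and contractions is an isomorphism $\eta:A(W\oplus W^*)\to\uEnd(SW)$.
\end{theorem}

The proof in \cite{E1} first shows that the subcategory generated by $V$ has moderate growth. It then applies the main theorems of \cite{De} and \cite{CEO} to obtain a fiber functor, and finishes with the structure of symmetric powers and bilinear forms in the Verlinde category $\Ver_p$. We need none of these steps. We use only the Frobenius functor and the standard reformulations of its exactness, recalled in Subsection~\ref{frob}.

Let $S^nV$ and $\Gamma^nV$ be the coinvariants and invariants of $\Sy_n$ in $V^{\otimes n}$. The symmetrizer $e_n=\sum_{\sigma\in\Sy_n}\sigma$ induces the {\it norm map} $N_n(V):S^nV\to\Gamma^nV$. Theorem~\ref{main} follows quickly from the next statement.

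\begin{theorem}\label{norm}
Let $\cC$ be as in Theorem~\ref{main}, and let $V\in\cC$ have $SV$ of finite length. Then $N_n(V)$ is an isomorphism for all $n$.
\end{theorem}

In characteristic zero this is obvious. In characteristic $p$ it reduces to $n=p$, and a minimal counterexample has a simple Frobenius twist $X\boxtimes L_i$. We exclude $i>1$ by multiplying analogs of the forms $x^{p-1}dx$, and $i=1$ by multiplying analogs of the functions $x^p$.

The link between the norm map and simplicity of $A(V)$, and the operators $M_v\pm\frac12D_v$ used below, come from \cite{E1}. The Frobenius functor is due to Ostrik \cite{O}, and in the non-semisimple case to Etingof--Ostrik \cite{EO} and Coulembier \cite{Co}. Our use of wreath products in Lemmas~\ref{reduce} and~\ref{powers} is close to the treatment of higher Frobenius twists in \cite{Co}. Comparing an object with its Frobenius twist by means of antisymmetrizers is an idea of \cite{CEO}, and Lemma~\ref{upper} is a variant of estimates in \cite[Section~4]{CEO}. Lemma~\ref{forms} is modeled on the Cartier isomorphism \cite{Ca}; the de Rham complex of an object of $\cC$ was studied in \cite{E2}. What appears to be new is Lemma~\ref{forms} and the induction of Subsection~\ref{induction}, which together replace the fiber functor.

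Section~\ref{secnorm} proves Theorem~\ref{norm}. Section~\ref{secweyl} deduces Theorem~\ref{main}, and ends by recovering the simplicity criterion and the Azumaya quotient of \cite[Section~4]{E1}.

\section{The norm map}\label{secnorm}

In this section $\operatorname{char}\kk=p>2$.

\subsection{Notation}
For $V\in\cC$, define elements of $\mathbb Z_{\ge0}\cup\{\infty\}$ by
\begin{align*}
m(V)&=\sup\{n: S^nV\ne0\},\\
h(V)&=\sup\{n: \text{the symmetrizer is nonzero on }V^{\otimes n}\},\\
\ad(V)&=\sup\{n: \text{the antisymmetrizer is nonzero on }V^{\otimes n}\}.
\end{align*}
All three are positive for $V\ne0$. We have $h(V)\le m(V)$, and $SV$ has finite length exactly when $m(V)<\infty$. Put
\[
Q(V)=\coker N_p(V),\qquad \Fr_+(V)=\im(\Gamma^pV\hookrightarrow V^{\otimes p}\twoheadrightarrow S^pV).
\]
The map $N_n(V)$ is invertible for $n<p$. We have $(S^nV)^*=\Gamma^n(V^*)$, and $N_n(V^*)$ is the transpose of $N_n(V)$.

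For subgroups $H\subset G\subset\Sy_n$, summation over $H\backslash G$ defines the {\it transfer} on coinvariants $(V^{\otimes n})_G\to(V^{\otimes n})_H$. Transfers are transitive. Composing with the natural projection back gives multiplication by $[G:H]$, so the transfer is monic if $p\nmid[G:H]$. The transfer from $\Sy_n$ to the trivial group is $N_n$, and the transfers to Young subgroups are the components of the iterated coproduct of $SV$.

\subsection{The Frobenius functor}\label{frob}
The category $\Ver_p$ is the semisimplification of $\operatorname{Rep}(\mathbb Z/p)$. Its simple objects $\one=L_1,\dots,L_{p-1}$ are the images of the Jordan blocks $J_i$ of dimension $i$. The object $L_{p-1}$ is invertible with self-braiding $-1$, and $L_i\cong L_{p-1}\otimes L_{p-i}$.

Let $c$ be the cyclic permutation of $V^{\otimes p}$ and let $\partial=1-c$. Put
\[
\Fr_i(V)=\frac{\ker\partial\cap\im\partial^{i-1}}{\ker\partial\cap\im\partial^{i}},
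\qquad
\Fr(V)=\bigoplus_{i=1}^{p-1}\Fr_i(V)\boxtimes L_i .
\]
Then $\Fr:\cC\to\cC\boxtimes\Ver_p$ is an additive symmetric monoidal functor \cite[Sections~3, 5]{EO}. The category $\cC$ is called {\it Frobenius exact} if $\Fr$ is exact. In that case $\Fr$ is also faithful, as is any exact monoidal functor between tensor categories. By \cite[Theorem~C]{Co} (see also \cite[Proposition~3.4]{CEO}), Frobenius exactness is equivalent to each of the following conditions.

(F1) For every monomorphism $\one\to Y$, the induced map $\one\to S^pY$ is nonzero.

(F2) There is a faithful exact symmetric monoidal functor from $\cC$ to an abelian symmetric monoidal category which splits every short exact sequence.

These have three immediate consequences for a Frobenius exact $\cC$.

(a) $\cC\boxtimes\Ver_p$ is Frobenius exact.

(b) The functors $S^n$ preserve monomorphisms.

(c) If $0\to V'\to V\to V''\to0$ is exact, then $m(V)=m(V')+m(V'')$, and $Q(V')=Q(V'')=0$ implies $Q(V)=0$.

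Indeed, a map $\one\to\bigoplus_i Y_i\boxtimes L_i$ lands in the direct summand $Y_1\boxtimes\one$, so (F1) gives (a). The functor in (F2) commutes with $S^n$, $\Gamma^n$ and $N_n$, so it reduces (b) and (c) to the split case. There they follow from the decompositions $S(V'\oplus V'')=SV'\otimes SV''$ and $N_p(V'\oplus V'')=\bigoplus_jN_j(V')\otimes N_{p-j}(V'')$.

\subsection{Reduction to degree $p$}

\begin{lemma}\label{reduce}
If $\cC$ is Frobenius exact and $N_p(V)$ is monic, then $N_n(V)$ is monic for all $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume $n\ge p$. Write $n=pq+r$ with $0\le r<p$, and arrange $pq$ of the $n$ letters in $q$ rows of length $p$. Consider the subgroups
\[
(\Sy_p\wr\Sy_q)\times\Sy_r\ \supset\ \Sy_q\times\Sy_r\ \subset\ \Sy_q^p\times\Sy_r
\]
of $\Sy_n$. In the middle group $\Sy_q$ permutes the rows, and in the last $\Sy_q^p$ acts inside the columns. The first group has index prime to $p$. The transfer from it to the middle group is
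\[
S^q(N_p)\otimes\id:\ S^q(S^pV)\otimes S^rV\to S^q(V^{\otimes p})\otimes S^rV,
\]
which is monic by (b). So the transfer from $\Sy_n$ to the middle group is monic, and hence so is the transfer from $\Sy_n$ to the last group. Composing the latter with $N_q^{\otimes p}\otimes N_r$, which is monic by induction, gives $N_n$.
\end{proof}

\subsection{Three inequalities}
The two lower bounds below are the heart of the proof. The third inequality is a pigeonhole estimate.

\begin{lemma}\label{powers}
If $\cC$ is Frobenius exact, then $m(V)\ge p\cdot m(\Fr_+V)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a partition of $\{1,\dots,np\}$ into $n$ unordered blocks of size $p$. Multiplying within the blocks, and then multiplying the blocks, gives a map $\tau_\pi:V^{\otimes np}\to S^n(S^pV)$. The sum $\tau=\sum_\pi\tau_\pi$ is $\Sy_{np}$-invariant, so it factors through $S^{np}V$.

Restrict $\tau$ to $(\Gamma^pV)^{\otimes n}$, and let $\pi_0$ be the partition corresponding to these $n$ factors. The group $(\mathbb Z/p)^n$ rotating the blocks of $\pi_0$ acts trivially on this subobject. So the restriction of $\tau_\pi$ depends only on the orbit of $\pi$, and only fixed partitions contribute to $\tau$. A $p$-cycle preserving $\pi$ moves only $p$ letters, so it cannot permute $p$ blocks, and its support is therefore a block. Thus $\pi_0$ is the only fixed partition, and $\tau=\tau_{\pi_0}$ on $(\Gamma^pV)^{\otimes n}$.

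The image of this restriction is the image of $S^n(\Fr_+V)\to S^n(S^pV)$, and this map is monic by (b). Hence $S^n(\Fr_+V)\ne0$ implies $S^{np}V\ne0$.
\end{proof}

\begin{lemma}\label{forms}
For any $\cC$ and $V\in\cC$ we have $h(V)\ge(p-1)\ad(Q(V))$.
\end{lemma}

\begin{proof}
Let $U$ be the acyclic complex $V\xrightarrow{\id}V$ in degrees $0,1$. Its symmetric algebra in the category of complexes is the de Rham complex
\[
\Omega=\bigoplus_j\Omega_j,\qquad \Omega_j=S^jU,\qquad \Omega_j^r=S^{j-r}V\otimes\wedge^rV.
\]
It is a graded bialgebra with $U$ primitive. The tensor product of $\cC$ is exact, so the K\"unneth formula holds and $H^\bullet(\Omega)$ is a graded bialgebra as well. For $0<j<p$ the complex $\Omega_j$ is a direct summand of $U^{\otimes j}$, hence acyclic. Therefore $H^\bullet(\Omega_p)$ is primitive.

We claim that $H^1(\Omega_p)=Q(V)$. Use $N_{p-1}$ to identify $\Omega_p^1$ with $\Gamma^{p-1}V\otimes V\subset V^{\otimes p}$. The differential $\Omega_p^0\to\Omega_p^1$ becomes $N_p$. The differential $\Omega_p^1\to\Omega_p^2$ becomes antisymmetrization in the last two factors, so its kernel is $\Gamma^pV$. This proves the claim.

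Now consider the product followed by a component of the iterated coproduct:
\[
\Omega_p^{\otimes n}\longrightarrow\Omega_{np}\xrightarrow{\ \Delta\ }\Omega_p^{\otimes n}.
\]
Since $H^\bullet(\Omega_p)$ is primitive, this composite induces the symmetrizer on $H^\bullet(\Omega_p)^{\otimes n}$. Since $Q(V)$ lies in odd degree, it induces the antisymmetrizer on $Q(V)^{\otimes n}$.

Suppose this antisymmetrizer is nonzero. The projection of $\Omega_p$ onto $\Omega_p^1/d\Omega_p^0$, placed in degree $1$, is a chain map which is monic on $H^1$. So its $n$-th tensor power has nonzero composite with $\Delta$. In particular, the component $\Omega_{np}^n\to(\Omega_p^1)^{\otimes n}$ of $\Delta$ is nonzero. Up to the order of factors, this component is the tensor product of the coproduct components
\[
S^{n(p-1)}V\to(S^{p-1}V)^{\otimes n}\quad\text{and}\quad\wedge^nV\to V^{\otimes n}.
\]
So the first of these is nonzero. Composing it with the monomorphism $N_{p-1}^{\otimes n}$ gives $N_{n(p-1)}$. Thus $h(V)\ge n(p-1)$.
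\end{proof}

\begin{lemma}\label{upper}
For $X\in\cC$ and $1\le i<p$ we have $h(X\boxtimes L_i)\le(p-i)\ad(X)$.
\end{lemma}

\begin{proof}
Put $j=p-i$. Tensoring with $L_{p-1}$ exchanges symmetrizers and antisymmetrizers, so $h(X\boxtimes L_i)=\ad(X\boxtimes L_j)$. The antisymmetrizer on $(X\boxtimes L_j)^{\otimes n}$ is the image under semisimplification of
\[
\sum_{\sigma\in\Sy_n}\operatorname{sgn}(\sigma)\,\sigma\otimes\sigma\ \in\ \End(X^{\otimes n})\otimes\End_{\mathbb Z/p}(J_j^{\otimes n})
\ \subset\ \End\bigl((X^{\oplus j})^{\otimes n}\bigr).
\]
This element is the antisymmetrizer for $X^{\oplus j}$. If $n>j\ad(X)$, then every tensor word of length $n$ in the $j$ summands uses some summand more than $\ad(X)$ times. So the element is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{norm}}\label{induction}

\begin{proposition}\label{key}
If $\cC$ is Frobenius exact and $m(V)<\infty$, then $Q(V)=0$.
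\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample with $m(V)$ minimal among all Frobenius exact categories over $\kk$. By (c), every such minimal counterexample is simple. The functor $\Fr$ is exact, faithful and symmetric monoidal, so it preserves $m$, $h$ and the condition $Q\ne0$. By (a), $\Fr(V)$ is again a minimal counterexample. Hence
\[
\Fr(V)=X\boxtimes L_i
\]
for some $i$ and some simple $X\in\cC$.

The object $T=\ker\partial/\im\partial^{p-1}$ has a filtration with quotients $\Fr_j(V)$, $1\le j<p$, so $T\cong X$. We claim that the natural map $\Gamma^pV\to T$ has kernel $\im e_p$. Indeed, $\partial^{p-1}=1+c+\dots+c^{p-1}$. So $e_p=t\,\partial^{p-1}=\partial^{p-1}t'$, where $t$ and $t'$ are sums of $(p-1)!$ coset representatives. The second equality gives $\im e_p\subset\Gamma^pV\cap\im\partial^{p-1}$. The first gives the opposite inclusion, because $t$ acts on $\Gamma^pV$ by $(p-1)!=-1$. Thus $0\ne Q(V)\subset T$, and since $T$ is simple,
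\[
Q(V)=T\cong X.
\]
Lemmas~\ref{forms} and~\ref{upper} now give
\[
(p-1)\ad(X)\le h(V)=h(X\boxtimes L_i)\le(p-i)\ad(X).
\]
Here $\ad(X)\ge1$, and $\ad(X)$ is finite since $h(V)\le m(V)<\infty$. Therefore $i=1$.

It follows that $m(X)=m(\Fr V)=m(V)$, and that $T=\ker\partial/(\ker\partial\cap\im\partial)$ embeds in $\coker\partial$. Compose $\Gamma^pV\to S^pV$ with the transfer $S^pV\to\coker\partial$ from $\Sy_p$ to $\langle c\rangle$. The result is $(p-1)!$ times the natural map, so its image is $T\cong X$. Thus $X$ is a quotient of $\Fr_+V$, and Lemma~\ref{powers} gives
\[
m(V)\ge p\cdot m(\Fr_+V)\ge p\cdot m(X)=p\cdot m(V).
\]
This contradicts $0<m(V)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
In characteristic zero $e_n/n!$ is an idempotent and the result is clear. In characteristic $p$, Proposition~\ref{key} says that $N_p(V)$ is epic, so $N_p(V^*)$ is monic. By Lemma~\ref{reduce}, every $N_n(V^*):S^n(V^*)\to(S^nV)^*$ is monic. In particular $m(V^*)<\infty$, so the same argument applies to $V^*$ and shows that every $N_n(V)$ is monic. It is also epic, since its transpose is monic.
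\end{proof}

\section{Weyl algebras}\label{secweyl}

From now on $\kk$ has any characteristic $\ne2$.

\subsection{Multiplications and contractions}
For $w\in W$ let $M_w$ be multiplication by $w$ on $SW$. For $f\in W^*$ let $D_f$ be the derivation of $SW$ extending $f$. These operators satisfy
\[
[M_w,M_u]=[D_f,D_g]=0,\qquad [D_f,M_w]=f(w).
\]
So $M$ and $D$ extend to actions of $SW$ and $S(W^*)$.

\begin{lemma}\label{triang}
If $SW$ has finite length and all $N_n(W)$ are invertible, then
\[
\theta:SW\otimes S(W^*)\to\uEnd(SW),\qquad x\otimes\xi\mapsto M_xD_\xi,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
For $\xi\in S^n(W^*)$, the operator $D_\xi$ kills $S^jW$ for $j<n$. On $S^nW$ it is the functional $N_n(W^*)(\xi)\in(S^nW)^*$. So the map
\[
\theta:\bigoplus_nSW\otimes S^n(W^*)\to\bigoplus_jSW\otimes(S^jW)^*
\]
is block triangular, with invertible diagonal blocks $\id\otimes N_n(W^*)$. Only finitely many blocks are nonzero, so $\theta$ is invertible.
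\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
By Theorem~\ref{norm}, Lemma~\ref{triang} applies to both $W$ and $V$.

(ii) The defining relations let us move $W$ to the left of $W^*$, so the multiplication map $SW\otimes S(W^*)\to A(W\oplus W^*)$ is epic. Its composite with $\eta$ is the isomorphism $\theta$. Hence both maps are isomorphisms.

(i) Identify $V$ with $V^*$ by $v\mapsto B(v,-)$, and put $A=A(V)$. The operators
\[
\lambda_v=M_v+\tfrac12D_v,\qquad \rho_v=M_v-\tfrac12D_v
\]
satisfy $[\lambda_u,\lambda_v]=B(u,v)=-[\rho_u,\rho_v]$ and $[\lambda_u,\rho_v]=0$. They therefore make $SV$ an $A$-bimodule. Since $\lambda_v1=\rho_v1$, the map $A\to SV$, $a\mapsto a\cdot1$, is a map of bimodules. It respects the filtrations by degree, and its associated graded map is a left inverse to the natural epimorphism $SV\to\operatorname{gr}A$. So it is an isomorphism, and we identify $A$ with $SV$.

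The image of $A\otimes A^{\rm op}\to\uEnd(A)$ is a subalgebra containing $M_v=\frac12(\lambda_v+\rho_v)$ and $D_v=\lambda_v-\rho_v$. By Lemma~\ref{triang}, it is all of $\uEnd(A)$. The norm maps and $B$ give $SV\cong(SV)^*$, so $A\otimes A^{\rm op}$ and $\uEnd(A)=A\otimes A^*$ have the same finite length. The action map is thus an isomorphism, and $A$ is Azumaya.

Finally, a nonzero two-sided ideal $I\subset A$ is stable under $\uEnd(A)=A\otimes A^*$. The evaluation $A^*\otimes I\to\one$ is nonzero, hence epic, so $I=A$. \qed

\subsection{Arbitrary symmetric tensor categories}
Frobenius exactness cannot be dropped from Theorem~\ref{main} \cite[Proposition~4.2]{E1}. However, the identification $A(V)=SV$ above needs neither this hypothesis nor finiteness. The same argument therefore gives the following statement from \cite[Theorems~4.1 and~4.3]{E1}. Put $J=\bigoplus_n\ker N_n(V)$ and $P=SV/J$, and let $\delta_n:S^nV\to V\otimes S^{n-1}V$ be the coproduct component.

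\begin{proposition}
Let $V$ be a symplectic object of any symmetric tensor category $\cC$. Then $J$ is a two-sided ideal of $A(V)$. The algebra $A(V)/J$ is simple, has associated graded algebra $P$, and is Azumaya if $P$ has finite length. In particular, $A(V)$ is simple if and only if all $\delta_n$, $n>0$, are monic; when $SV$ has finite length, this holds if and only if $A(V)$ is Azumaya.
\end{proposition}

\begin{proof}
The two-sided ideals of $A(V)=SV$ are the subobjects stable under $M$ and $D$. The graded subobject $J$ is stable under $M$ because $e_{n+1}$ factors through $\id\otimes e_n$. It is stable under $D$ because $N_n=(\id\otimes N_{n-1})\delta_n$. So $J$ is a proper ideal, and $\operatorname{gr}(A(V)/J)=P$. The same identity shows that $J=0$ exactly when all $\delta_n$ are monic.

By the definition of $J$, the $n$-fold contraction induces a perfect pairing $P_n\otimes P_n\to\one$. Let $I\ne0$ be an ideal of $A(V)/J$, and take the least $n$ with $I\subset P_{\le n}$. The $n$-fold contractions map $I$ onto $P_0$, so $I$ contains the unit. Thus $A(V)/J$ is simple.

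Suppose $P$ has finite length. The map $SV\otimes S(V^*)\to\uEnd(P)$ is triangular as in Lemma~\ref{triang}, and its diagonal blocks $SV\otimes S^n(V^*)\to P\otimes P_n^*$ are epic. So it is epic. As $P\cong P^*$, the length count of Subsection~\ref{mainproof} shows that $A(V)/J$ is Azumaya. The last assertion follows, since Azumaya algebras are simple by the end of that subsection.
\end{proof}

As noted in \cite{E1}, $P$ has finite length whenever $\cC$ has moderate growth and $\operatorname{char}\kk=p>2$. Indeed, $h(V)=\ad(V\boxtimes L_{p-1})$, and in positive characteristic $\ad$ is finite on every category of moderate growth \cite[Proposition~4.7(3),(6)]{CEO}. This fact plays no role in the proof of Theorem~\ref{main}.

\end{document}
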